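\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Shallow water with Ch\'ezy or Manning friction]{Shallow water with Ch\'ezy or Manning friction: optimal rates of convergence to Barenblatt profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a finite volume of water which spreads on a flat bed according to the one-dimensional Saint-Venant system with quadratic friction. We prove that every bounded entropy solution with a finite third moment converges in $\mathrm L^1$ to the Barenblatt solution of the diffusive wave equation. The rate is $t^{-2/5}$ for Ch\'ezy's law and $t^{-3/8}$ for Manning's law, and both rates are optimal. Large data, shocks and dry regions are allowed. The proof replaces the mechanical energy by a kinetic entropy of higher degree, evaluated in a moving frame whose velocity is built from the monotone transport of the solution onto the Barenblatt profile. A first choice of the frame gives convergence. A second one gives an improved entropy - entropy production inequality and the sharp exponent.
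\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the Saint-Venant system on a horizontal bed,
\begin{equation}\label{SV}
h_t+(h\,u)_x=0\,,\qquad (h\,u)_t+\big(h\,u^2+\tfrac g2\,h^2\big)_x=-\,\mathsf f\,,\qquad \mathsf f:=\lambda\,h^{-\alpha}\,|u|\,u\,,
\end{equation}
for $t>0$ and $x\in\R$. Here $h\ge0$ is the depth, $u$ is the velocity, $g$ and $\lambda$ are positive constants, and $0\le\alpha\le1/2$. The two standard friction laws of hydraulics are Ch\'ezy's, $\alpha=0$, and Manning's, $\alpha=1/3$. We assume that the initial depth $h_0$ has a finite mass $M>0$, and set $m:=3+\alpha$.

At large times one expects the friction to balance the pressure gradient. If inertia is dropped, \eqref{SV} becomes the \emph{diffusive wave equation}
\begin{equation}\label{DW}
h_t=\sqrt{g/\lambda}\;\big(h^{m/2}\,|h_x|^{-1/2}\,h_x\big)_x\,.
\end{equation}
Its Barenblatt solution of mass $M$ is
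\[
\cB(t,x)=\frac{\mathsf a}{R(t)}\,B\Big(\frac x{R(t)}\Big)\,,\qquad B(y):=\big(1-|y|^3\big)_+^{\frac1{m-1}}\,,
\]
where $\mathsf a:=M/\int_\R B$ and
\[
R(t):=\Big(\frac{3\,(m+2)^2\,g\,\mathsf a^{m-1}}{4\,(m-1)\,\lambda}\;t^2\Big)^{\frac1{m+2}}.
\]
The question is whether $\cB$ attracts the solutions of the hyperbolic system \eqref{SV}, and how fast.

Since shocks and dry regions occur, we work with weak solutions. Let $\av\phi:=\frac2\pi\int_{-1}^1\phi(z)\sqrt{1-z^2}\,dz$. Following \cite{LPT}, to a function $\psi$ we associate the entropy and the flux
\[
\eta^\psi:=h\,\big\langle\psi(u+2z\sqrt{gh})\big\rangle\,,\qquad q^\psi:=h\,\big\langle(u+z\sqrt{gh})\,\psi(u+2z\sqrt{gh})\big\rangle\,.
\]
We call $(h,u)\in\mathrm L^\infty((0,\infty)\times\R)^2$ an \emph{entropy solution} if the following conditions hold:
\begin{itemize}
\item $h\ge0$, $u=0$ and $\mathsf f=0$ on $\{h=0\}$, and $u\,\mathsf f$ is locally integrable;
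\item the first equation of \eqref{SV} holds with initial datum $h_0$;
\item for any convex $\psi\in C^2(\R)$ such that $\psi'(0)=0$, in the sense of distributions,
\begin{equation}\label{EI}
\partial_t\eta^\psi+\partial_xq^\psi+\mathsf f\,\big\langle\psi'(u+2z\sqrt{gh})\big\rangle\le0\,.
\end{equation}
\end{itemize}
The usual definition requires \eqref{EI} for all convex $\psi$, and affine functions then give back \eqref{SV}. Our class is therefore larger than the usual one. In Appendix~\ref{App} we show that it contains a solution for any bounded initial data. We always take the representative of $h$ which is weakly continuous in time.

\begin{theorem}\label{Main}
Let $0\le\alpha\le1/2$ and let $(h,u)$ be an entropy solution such that $\int_\R h_0\,dx=M>0$ and $\int_\R|x|^3\,h_0\,dx<\infty$. Then
\[
\|h(t,\cdot)-\cB(t,\cdot)\|_1\le C\,t^{-\frac2{5+\alpha}}\qquad\forall\,t\ge1\,.
\]
The constant $C$ depends only on $\alpha$, $g$, $\lambda$, $M$, $\|h\|_\infty$, $\|u\|_\infty$ and $\int_\R|x|^3\,h_0\,dx$. The exponent is optimal: for any such solution and any large enough $|x_0|$, the translated solution satisfies
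\[
\liminf_{t\to\infty}\,t^{\frac2{5+\alpha}}\,\|h(t,\cdot-x_0)-\cB(t,\cdot)\|_1>0\,.
\]
\end{theorem}

The proof also controls a stronger norm, the tails and the velocity.

\begin{corollary}\label{Cor}
In the setting of Theorem~\ref{Main}, with $R=R(t)$, we have
\[
\|h(t,\cdot)-\cB(t,\cdot)\|_m^m\le C\,R^{-m-1}\,,\qquad\int_{|x|>2R}|x|^3\,h(t,x)\,dx\le C\,R
\]
for any $t\ge1$, and
\[
\int_1^\infty R^{1/2}\int_{|x|<R}h\,\Big|\frac u{\dot R}-\frac xR\Big|^3\,dx\;\frac{dt}t\le C\,.
\]
\end{corollary}

The effect of quadratic friction on the release of a mass of water was analysed by R.~Dressler \cite{Dr} and G.~Whitham \cite{Wh}. For similarity solutions and for the transition to the regime dominated by drag, we refer to \cite{HW,HP}. Equation \eqref{DW} is studied in \cite{ASD}, and is obtained as a formal late-time limit in \cite{BLT}. Rates of convergence to Barenblatt profiles for doubly nonlinear parabolic equations can be found in \cite{DD,Ag,ABC}.

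For hyperbolic systems, the closest results deal with the isentropic Euler equations with the \emph{linear} damping $-h\,u$. Convergence to the Barenblatt solution of the porous medium equation was predicted by T.-P.~Liu \cite{Liu} and proved for entropy solutions by F.~Huang, P.~Marcati and R.~Pan \cite{HMP}. Rates in $\mathrm L^1$ were obtained by F.~Huang, R.~Pan and Z.~Wang \cite{HPW}, and improved in \cite{GH,LX}. See \cite{MM,LT} for limits of large friction on bounded time intervals. We are not aware of any published proof of the convergence to $\cB$ for \eqref{SV}, even without a rate.

The arguments for linear damping do not carry over. In \eqref{SV} the friction is nonlinear and is not proportional to the mass, and $\cB_x$ is unbounded at the fronts. Moreover, the mechanical energy dissipates $h^{-\alpha}\,|u|^3$, whereas the transport of mass is controlled by $h\,|u|^3$. We use instead the entropy generated by $|s|^{4+2\alpha}$, which has the right dissipation. Power entropies of this kind already appear in \cite{HPW}. The new ingredient is to evaluate the entropy in a frame which moves with a variable velocity. Since a shifted convex function is still convex, shocks keep a good sign. We build this velocity from the monotone map which sends $h$ onto $B$. In this way the transport proof of entropy - entropy production inequalities \cite{CNV,AGK} is performed inside the entropy inequality \eqref{EI}. A related idea, for smooth damped flows, is to correct the energy by the derivative of a Wasserstein distance \cite{CCT}.

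Section~\ref{Frame} introduces the moving frames, and Section~\ref{SecCK} relates the relative entropy to the $\mathrm L^1$ distance. The central inequality is proved in Section~\ref{SecEEP}, up to a remainder due to inertia which is estimated in Section~\ref{SecRem}. Theorem~\ref{Main} and Corollary~\ref{Cor} are deduced in Section~\ref{SecProof}, and Section~\ref{SecEnd} contains some comments.

\section{Entropies in a moving frame}\label{Frame}

By changing the units of $h$, $x$ and $t$, we may assume that
\[
g=\tfrac14\,,\qquad\lambda=\tfrac3{4\,(m-1)}\,,\qquad\mathsf a=1\,,
\]
so that $\dot R=R^{-m/2}$ and $2\sqrt{gh}=\sqrt h$. Define the self-similar variables
\[
\tau=\log R\,,\quad y=\frac xR\,,\quad\rho=R\,h\,,\quad w=\frac u{\dot R}\,,\quad\eps=\dot R\,\sqrt R=R^{-1-\frac\alpha2}\,.
\]
The parameter $\eps$ is the Froude number of the Barenblatt flow. We only consider $R\ge1$. From now on, integrals are taken over $\R$ with respect to $y$ unless otherwise specified, a prime on a functional denotes $d/d\tau$, and $C$, $c$ are positive constants with the same dependence as in Theorem~\ref{Main}. Since $h$ and $u$ are bounded,
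\begin{equation}\label{Linf}
\rho\le C\,R\,,\qquad\eps\,|w|\le C\,R^{1/2}\,.
\end{equation}
The continuity equation reads $\rho_\tau+(\rho\,(w-y))_y=0$. As $u$ is bounded, the mass is conserved and the third moment is bounded on bounded time intervals.

Let $T=T(\tau,y)\in[-1,1]$ be defined by $\int_{-1}^TB=\int_{-\infty}^y\rho$, and set $b:=B(T)$ and $r:=T_y$. Then $T$ belongs to $\mathrm W^{1,1}_{\rm loc}$, and
\begin{equation}\label{T}
\rho=b\,r\,,\qquad T_\tau+(w-y)\,T_y=0\,,\qquad\int\phi(T)\,r=\int_{-1}^1\phi
\end{equation}
for any $\phi\in\mathrm L^1(-1,1)$. Indeed, $T=Q(\mu)$, where $\mu=\int_{-\infty}^xh$ is Lipschitz continuous with $\mu_x=h$ and $\mu_t=-h\,u$, and $Q'=1/B(Q)$ is integrable on $(0,M)$. It is enough to approximate $Q'$ in $\mathrm L^1(0,M)$ by smooth functions and to use $\int|\phi(\mu)|\,h\,dx=\int_0^M|\phi|$. Notice that $r\ge\rho$, that $r=0$ a.e.\ on $\{\rho=0\}$, and that $\int r=2$.

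Let $\chi(y):=\max\{-8,\min\{y,8\}\}$. For $\theta=1$ or $\theta=2$, the velocity of our frame, in the units of $w$, is
\[
\xi:=\theta\,T-(\theta-1)\,\chi(y)\,,
\]
and we write $v:=w-\xi$. In both cases $|\xi|\le10$, and $\xi=y$ on $(-1,1)$ if $\rho=B$.

Next we choose the entropy. Let
\[
k:=2\,(m-1)=4+2\alpha\,,\quad\Psi(s):=\frac{|s|^k}{3\,m\,\av{|z|^k}}\,,\quad H(\rho):=\frac{\rho^m}{3\,m}\,,
\]
and $P:=(m-1)\,H$. From $(k+2)\,\av{|z|^k}=(k-1)\,\av{|z|^{k-2}}$ we get
\begin{equation}\label{Id}
\rho\,\av{\Psi(z\sqrt\rho)}=H\,,\quad\tfrac12\,\rho^{3/2}\,\av{z\,\Psi'(z\sqrt\rho)}=P\,,\quad\lambda\,\av{\Psi''(z\sqrt\rho)}=\rho^{1+\alpha}\,.
\end{equation}
The function
\[
\psi(s,\sigma):=\Psi(s-\sigma)-\Psi(\sigma)+\Psi'(\sigma)\,s
\]
is homogeneous of degree $k$ and convex in $s$, and it satisfies $\psi(0,\sigma)=\psi_s(0,\sigma)=0$. It is therefore nonnegative and admissible in \eqref{EI}. With $\psi$ and its derivatives evaluated at $(\eps\,w+z\sqrt\rho,\eps\,\xi)$, let
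\[
\cE:=\int\rho\,\av\psi\,,\qquad Z:=-\tfrac m2\,\xi-(\theta-1)\,(w-y)\,\chi'(y)\,.
\]

\begin{lemma}\label{Basic}
In the sense of distributions in $\tau$, we have
\[
\cE'\le(m-1)\,\cE-\frac\lambda\eps\int\rho^{-\alpha}\,|w|\,w\,\av{\psi_s}+\eps\int\rho\,\av{\psi_\sigma}\,Z+\frac12\int\rho^{3/2}\,\av{z\,\psi_\sigma}\,\xi_y\,.
\]
\end{lemma}

\begin{proof}
Let $\phi\in C^2(\R)$ be convex with $\phi'(0)=0$. We first observe that
\begin{equation}\label{Source}
-\,C\,h^{\frac32-\alpha}\le\mathsf f\,\big\langle\phi'(u+z\sqrt h)\big\rangle\le C\,(u\,\mathsf f+1)\,,
\end{equation}
where $C$ also depends on $\phi$. If $|u|\ge\sqrt h$, then $\phi'(u+z\sqrt h)$ has the sign of $u$ and is $O(|u|)$. If $|u|<\sqrt h$, then it is $O(\sqrt h)$ and $|\mathsf f|\le\lambda\,h^{1-\alpha}$. This proves \eqref{Source}.

Let $\sigma:=\dot R\,\xi$, which is in $\mathrm W^{1,1}_{\rm loc}\cap\mathrm L^\infty_{\rm loc}$, and let $\omega_\delta\ge0$ be a mollifier on $\R$. For a fixed $\varsigma\in\R$, we test \eqref{EI}, written for $\psi(\cdot,\varsigma)$, with $\varphi(t,x)\,\omega_\delta(\varsigma-\sigma(t,x))$, where $\varphi\ge0$ is smooth and compactly supported. This is allowed because the entropy and its flux are bounded and the source is locally integrable. We integrate with respect to $\varsigma$, integrate by parts in $\varsigma$ the terms which contain $\omega_\delta'$, and let $\delta\to0$. With $\psi$ now evaluated at $(u+z\sqrt h,\sigma)$, the result is
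\[
\partial_t\eta^\psi+\partial_xq^\psi+\mathsf f\,\av{\psi_s}\le h\,\av{\psi_\sigma}\,(\sigma_t+u\,\sigma_x)+\tfrac12\,h^{3/2}\,\av{z\,\psi_\sigma}\,\sigma_x\,.
\]
Locally in time, $|\eta^\psi|+|q^\psi|\le C\,h$, the right hand side is integrable on $\R$, and the source is bounded from below by $-\,C\,h$ according to \eqref{Source}. We may therefore integrate over $x\in\R$, using a cutoff and Fatou's lemma.

It remains to change variables. We have $(u+z\sqrt h,\sigma)=R^{-1/2}\,(\eps\,w+z\sqrt\rho,\eps\,\xi)$, so that $\int\eta^\psi\,dx=R^{1-m}\,\cE$. By \eqref{T} and $\ddot R=-\frac m2\,\dot R^2/R$, we also have $\sigma_t+u\,\sigma_x=\dot R^2\,Z/R$. Multiplying by $R^m/\dot R$ gives the claim.
\end{proof}

\section{A Csisz\'ar-Kullback inequality}\label{SecCK}

Let $V$ be the even convex function given by $V(0)=0$ and
\[
V'(y)=y^2\quad\mbox{if}\quad0\le y\le8\,,\qquad V'(y)=\tfrac12\,y\,(y+8)\quad\mbox{if}\quad y\ge8\,.
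\]
It satisfies $|y|^3/6\le V(y)\le|y|^3/3$. The \emph{relative entropy} is
\[
\cF:=\int\big[H(\rho)-H(B)+V\,(\rho-B)\big]\,.
\]
We shall use the elementary inequality
\begin{equation}\label{Breg}
a_1^m-a_0^m-m\,a_0^{m-1}\,(a_1-a_0)\ge\max\big\{|a_1-a_0|^m,\,(m-1)\,a_0^{m-2}\,(a_0-a_1)_+^2\big\}
\end{equation}
for $a_0$, $a_1\ge0$, which follows from Taylor's formula with integral remainder.

\begin{lemma}\label{CK}
We have
\[
\|\rho-B\|_1^2+\int|\rho-B|^m+\int_{|y|>2}|y|^3\,\rho\le C\,\cF\,,\qquad\int_{|y|\le1}\rho\,|T-y|^3\le C\,\cF^{5/4}\,.
\]
\end{lemma}

\begin{proof}
Since $H'(B)+V=\max\{V,1/3\}$ and $\rho$ and $B$ have the same mass,
\[
\cF=\int\big[H(\rho)-H(B)-H'(B)\,(\rho-B)\big]+\int\big(V-\tfrac13\big)_+\,\rho\,.
\]
Together with \eqref{Breg}, this bounds $\int|\rho-B|^m$ and the tail. For $\ell:=\|\rho-B\|_1$ we only use the set $\{\rho<B\}$, as in \cite[Section~3]{DT}:
\[
\ell^2=4\,\Big(\int(B-\rho)_+\Big)^2\le4\int_{-1}^1B^{2-m}\int B^{m-2}\,(B-\rho)_+^2\le C\,\cF\,.
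\]
Here $B^{2-m}$ is integrable because $(m-2)/(m-1)<1$.

Let $|y|\le1$. As $B$ is concave on $[-1,1]$,
\[
\tfrac12\,B(T)\,|T-y|\le\Big|\int_y^TB\,\Big|=\Big|\int_{-\infty}^y(\rho-B)\,\Big|\le\ell\,.
\]
Hence $|T-y|^3\le\sqrt2\,(2\,\ell/b)^{5/2}$. By \eqref{T}, the last integral in the statement is at most $C\,\ell^{5/2}\int_{-1}^1B^{-3/2}$, and $B^{-3/2}$ is integrable because $m\ge3$.
\end{proof}

\section{The scaled entropy - entropy production inequality}\label{SecEEP}

Our Lyapunov functionals, one for each value of $\theta$, are
\[
\cL_\theta:=\cE+\int V\,\rho-\int\big[H(B)+V\,B\big]\,.
\]
Their production involves the function
\[
G_\theta(w,y,T):=|w|^3-|w|\,w\,\xi-V'(y)\,(w-y)-\theta\,\big(V(y)-V(T)\big)\,.
\]
Most of the terms due to inertia are bounded by
\[
\cK:=\int\rho\,K\,,\qquad K:=\eps^2\,\rho^{m-2}\,|v|\,(1+|w|)+\eps^k\,(1+|w|)^k\,.
\]
To describe the other ones, we define $\beta$ on $\{\rho>0\}$ by
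\[
\av{\Psi'(a+z\sqrt\rho)}-\Psi'(a)=\tfrac1\lambda\,\rho^{1+\alpha}\,a\,(1+\beta)\,,\qquad a:=\eps\,v\,,
\]
with $\beta=0$ if $a=0$, and we set
\[
N:=\frac\lambda\eps\,\rho^{-\alpha}\,|w|\,w\,\big(\Psi'(\eps\,v)+\Psi'(\eps\,\xi)\big)\,,
\]
with $N=0$ on $\{\rho=0\}$. Since $\Psi'$ is odd and increasing and $v+\xi=w$, we have $N\ge0$.

\begin{proposition}\label{EEP}
For $\theta=1$, $2$, we have $\cF\le\cL_\theta\le\cF+C\,\cK$ and
\begin{equation}\label{Key}
\cL_\theta'+\theta\,\cL_\theta+\int\rho\,G_\theta+\frac\theta{3\,m}\int|\rho-b|^m\,r\le\cR_\theta\,,
\end{equation}
where
\[
\cR_\theta:=C\,\cK+\frac18\int\rho^2\,\Psi''(\eps\,\xi)\,\xi_y-\int N-\int\rho\,|w|\,w\,v\,\beta\,.
\]
\end{proposition}

\begin{proof}
We use Taylor's formula, the symmetry of the distribution of $z$, and
\begin{equation}\label{Cl}
\tfrac12\,\big(|a+s|^p+|a-s|^p\big)\ge|a|^p+|s|^p\qquad(p\ge2)\,.
\end{equation}
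Notice that $a^2\,\rho^{m-2}+|a|^k\le C\,K$, and that $\rho\,|a|^{k-2}\le a^2\,\rho^{m-2}+|a|^k$ because $k\ge4$.

\smallskip\noindent\emph{The entropy.} We have $\av\psi=\av{\Psi(a+z\sqrt\rho)}-\Psi(a)+\psi(\eps\,w,\eps\,\xi)$. By \eqref{Id} and \eqref{Cl} with $p=k$, this gives $H\le\rho\,\av\psi\le H+C\,\rho\,K$. The bounds on $\cL_\theta$ follow, and so does $(m-1)\,\cE\le\int P+C\,\cK$.

\smallskip\noindent\emph{The friction.} By the definitions of $\beta$ and $N$,
\[
\frac\lambda\eps\,\rho^{-\alpha}\,|w|\,w\,\av{\psi_s}=\rho\,|w|\,w\,v\,(1+\beta)+N\,.
\]

\smallskip\noindent\emph{The acceleration of the frame.} From $\psi_\sigma=-\Psi'(s-\sigma)-\Psi'(\sigma)+\Psi''(\sigma)\,s$ we get
\[
|\av{\psi_\sigma}|\le C\,\big(|a|\,\rho^{m-2}+\eps^{k-1}\,(1+|w|)^{k-1}\big)\,.
\]
As $|Z|\le C\,(1+|w|)$, we obtain $\eps\,|\av{\psi_\sigma}\,Z|\le C\,K$.

\smallskip\noindent\emph{The pressure.} Since $\av{z^2}=1/4$, we have $\frac12\,\rho^{3/2}\,\av{z\,\psi_\sigma}=\frac18\,\rho^2\,\Psi''(\eps\,\xi)-\Pi$, where
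\[
\Pi:=\tfrac12\,\rho^{3/2}\,\av{z\,\Psi'(a+z\sqrt\rho)}=\tfrac12\,\rho^2\int_0^1\av{z^2\,\Psi''(a+s\,z\sqrt\rho)}\,ds\,.
\]
By \eqref{Id}, $\Pi=P$ if $a=0$. Using \eqref{Cl} with $p=k-2$ and $\Psi''\in C^2$, we find $P\le\Pi\le P+C\,\rho\,K$. Now $\xi_y=\theta\,r-(\theta-1)\,\chi'$ with $r\ge0$ and $0\le\chi'\le1$, so that $-\,\Pi\,\xi_y\le-\,P\,\xi_y+C\,\rho\,K$.

\smallskip We insert these four estimates in Lemma~\ref{Basic}. We also use $\xi_y-1\ge\theta\,(r-1)$ and $(\int V\rho)'=\int\rho\,V'\,(w-y)$. Up to a change of the constant in $\cR_\theta$, this gives
\[
\cL_\theta'+\theta\,\cL_\theta\le\theta\,\cF-\theta\int P\,(r-1)-\int\rho\,\big[\,|w|\,w\,v-V'(y)\,(w-y)\big]+\cR_\theta\,.
\]
By \eqref{T}, $\cF=\int\rho\,\big[\frac1{3m}\,(\rho^{m-1}-b^{m-1})+V(y)-V(T)\big]$. Finally, $\rho=b\,r$ and \eqref{Breg} show that
\[
3\,m\,P\,(r-1)-\rho\,(\rho^{m-1}-b^{m-1})=r\,\big[b^m-\rho^m-m\,\rho^{m-1}\,(b-\rho)\big]\ge r\,|\rho-b|^m\,,
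\]
and \eqref{Key} follows.
\end{proof}

The next lemma states that $G_1$ is coercive and that $G_2$ is nonnegative up to a cubic error. The second property is what doubles the rate.

\begin{lemma}\label{G}
Let $w$, $y\in\R$ and $|T|\le1$.
\begin{enumerate}
\item[(i)] $G_1\ge c\,\big(|w-T|^3+|w-\chi(y)|^3\big)$.
\item[(ii)] If $|y|\le1$, then $G_2\ge-\,2\,|T-y|^3$. If $|y|\ge1$ and $y\,T\ge0$, then $G_2\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf d(p,q):=\frac13\,|p|^3-\frac13\,|q|^3-|q|\,q\,(p-q)$, so that $\mathsf d(p,q)\ge c\,|p-q|^3$.

\smallskip\noindent(i) Define $\zeta$ by $|\zeta|\,\zeta=V'(y)$. Since $V$ is convex and $V(s)\le|s|^3/3$,
\[
y\,V'(y)-V(y)=\sup_s\big(s\,V'(y)-V(s)\big)\ge\tfrac23\,|\zeta|^3\,.
\]
Hence $G_1\ge\mathsf d(T,w)+\mathsf d(w,\zeta)$. We conclude by observing that $\chi(y)$ lies between $T$ and $\zeta$.

\smallskip\noindent(ii) Let $\delta:=T-y$ and $e:=w-y$. For $|y|\le8$ we have
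\begin{equation}\label{G2}
G_2=(e-2\,\delta)\,\big(|w|\,w-|y|\,y\big)+2\,\mathsf d(T,y)\,.
\end{equation}
This is nonnegative unless $e$ lies between $0$ and $2\,\delta$. In that case, Taylor's formula gives
\[
G_2\ge2\,|y|\,(e-\delta)^2-|e-2\,\delta|\,e^2-\tfrac23\,|\delta|^3\ge-\big(\tfrac{32}{27}+\tfrac23\big)\,|\delta|^3\ge-\,2\,|\delta|^3\,.
\]
By symmetry, it remains to consider $y\ge1$ and $0\le T\le1$.

Assume that $y\le8$. As \eqref{G2} is homogeneous, we may take $y=1$. If $w\ge1$, both terms in \eqref{G2} are nonnegative. If $0\le w\le1$, then
\[
G_2=(1+w)\,(w-T)^2-\delta^2\,(w-T)+\tfrac13\,|\delta|^3\ge\tfrac13\,|\delta|^3-\tfrac14\,\delta^4\ge0\,.
\]
If $w<0$, then $G_2=|w|^3+(2\,T-1)\,w^2+|w|+\frac13+\frac23\,T^3>0$.

Assume now that $y\ge8$. With $Y=y/8\ge1$, $W=w/8$ and $A=1-T/4\in[3/4,1]$, we have
\[
8^{-3}\,G_2\ge|W|^3+A\,|W|\,W-\tfrac12\,Y\,(Y+1)\,W+\tfrac16\,(Y^3+1)\,.
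\]
For $W\le0$, the right hand side is at least $|W|\,(W^2-|W|+1)\ge0$. For $W>0$, we use $\frac12\,Y^2\,W\le W^3+\frac17\,Y^3$ and $\frac12\,Y\,W\le\frac34\,W^2+\frac1{12}\,Y^2$. The right hand side is then at least $(2\,Y^3-7\,Y^2+14)/84$, whose minimum, at $Y=7/3$, is positive.
\end{proof}

\section{The inertial remainder}\label{SecRem}

The quantity controlled by \eqref{Key} for $\theta=1$ is
\[
\cD:=\cF+\int\rho\,\big(|w-T|^3+|w-\chi|^3\big)+\int|\rho-b|^m\,r\,.
\]
For both values of $\theta$, $v$ and $T-\chi$ are linear combinations of $w-T$ and $w-\chi$. Since $r\ge\rho$ and $\int r=2$, we obtain
\begin{equation}\label{D}
\int\rho\,\big(|v|^3+|T-\chi|^3\big)\le C\,\cD\,,\qquad\int\big[\rho\,(1+|w|)^3+\rho^{m+1}+\rho^m\,r\big]\le C\,(1+\cD)\,.
\end{equation}
To reach the optimal rate, we need $R^2\,\cR_\theta$ to be integrable in $\tau$, up to a small multiple of $R^2\,\cF$. For Ch\'ezy's law, $\eps^2=R^{-2}$ is exactly critical and a cancellation is required.

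\begin{proposition}\label{Rem}
Let $\kappa=\alpha/2$ if $\alpha>0$ and $\kappa=1/2$ if $\alpha=0$. With $\Lambda:=\cD^{1/6}+\cD$, we have, for $\theta=1$, $2$,
\[
\cR_\theta\le C\,\big(R^{-2}\,\Lambda+R^{-\kappa}\,\cF+R^{-2-\kappa}\big)\,.
\]
\end{proposition}

\begin{proof}
Notice that $\cD^p\le\Lambda$ for any $p\in[1/6,1]$.

\smallskip\noindent\emph{Step 1: the term $\cK$.} By \eqref{Linf}, $\rho^{3m-5}\le C\,R^{2\alpha}\,\rho^{m+1}$. H\"older's inequality and \eqref{D} give
\begin{align*}
\eps^2\int\rho^{m-1}\,|v|\,(1+|w|)&\le\eps^2\,\Big(\int\rho^{3m-5}\int\rho\,|v|^3\int\rho\,(1+|w|)^3\Big)^{1/3}\\
&\le C\,R^{-2}\,\cD^{1/3}\,(1+\cD)^{2/3}\,.
\end{align*}
Again by \eqref{Linf},
\[
\eps^k\,(1+|w|)^k\le C\,\eps^3\,R^{\frac{k-3}2}\,(1+|w|)^3\le C\,R^{-5/2}\,(1+|w|)^3\,.
\]
Hence $\cK\le C\,(R^{-2}\,\Lambda+R^{-5/2})$.

\smallskip\noindent\emph{Step 2: the case $\alpha>0$.} We drop $N$. Since $\xi_y\le2\,r$ and $k\ge4$,
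\[
\int\rho^2\,\Psi''(\eps\,\xi)\,\xi_y\le C\,\eps^2\int(1+\rho^m)\,r\le C\,R^{-2-\alpha}\,(1+\cD)\,.
\]
By homogeneity, $\beta$ is a function of $X:=|a|/\sqrt\rho$. It is the average over $(0,a)$ of
\[
s\mapsto\lambda\,\rho^{-1-\alpha}\,\big(\av{\Psi''(s+z\sqrt\rho)}-\Psi''(s)-\av{\Psi''(z\sqrt\rho)}\big)\,.
\]
Thus $\beta\ge0$ by \eqref{Cl}. Taylor's formula gives $\beta\le C\,X^2$ for $X\le1$, and $\beta\le C\,X^{2\alpha}\le C\,X$ for $X\ge1$. The product $|w|\,w\,v$ can be negative only if $w$ lies between $0$ and $\xi$, in which case $|w|$ and $|v|$ are at most $10$. Using Lemma~\ref{CK} and the Cauchy-Schwarz inequality on $\{|y|>2\}$, we get
\[
-\int\rho\,|w|\,w\,v\,\beta\le C\int\min\{\eps^2,\eps\sqrt\rho\}\le C\,\big(\eps^2+\eps\,\sqrt\cF\big)\le C\,R^{-\alpha/2}\,\big(R^{-2}+\cF\big)\,.
\]

\smallskip\noindent\emph{Step 3: the case $\alpha=0$.} Here $m=3$, $\lambda=3/8$, $\Psi(s)=\frac89\,s^4$ and $\beta=0$. Therefore
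\[
\cR_\theta\le C\,\cK+\tfrac43\,R^{-2}\,\big(\theta\,I_1-(\theta-1)\,I_2-I_3\big)\,,
\]
where
\[
I_1:=\int\rho^2\,\xi^2\,r\,,\qquad I_2:=\int_{-1}^1\rho^2\,\xi^2\,,\qquad I_3:=\int_{-1}^1j(w,\xi)
\]
and $j(w,\xi):=|w|\,w\,\big((w-\xi)^3+\xi^3\big)\ge0$. We claim that
\[
I_1\le\tfrac13+C\,\Lambda\,,\qquad I_2\ge\tfrac13-C\,\Lambda\,,\qquad I_3\ge\tfrac13-C\,\Lambda\,.
\]
The constants $1/3$ then cancel, which ends the proof.

For $I_1$, we write $\rho\,\xi=b\,T+(\rho-b)\,\xi+b\,(\xi-T)$ in $\mathrm L^2(r\,dy)$. By \eqref{T}, the squared norm of $b\,T$ is $\int_{-1}^1B^2\,y^2=1/3$. The two other terms have norms at most $C\,\cD^{1/3}$, by \eqref{D} and because $b^2\,r\le\rho$ and $|\xi-T|\le|T-\chi|$.

For $I_2$, we write $\rho\,\xi=B\,y+(\rho-B)\,\xi+B\,(\xi-y)$ in $\mathrm L^2(-1,1)$. The first term has squared norm $1/3$. By Lemma~\ref{CK}, the second one has norm at most $C\,\cD^{1/3}$. On $(-1,1)$ we have $\xi-y=\theta\,(T-\chi)$, so that
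\[
\int_{-1}^1B^2\,|\xi-y|^2\le4\int\rho\,|T-\chi|^2+C\,\|\rho-B\|_1\le C\,\big(\cD^{2/3}+\cD^{1/2}\big)\,.
\]

For $I_3$, let $E:=\min\{1,|w-y|+|\xi-y|\}$. As $j$ is nonnegative and locally Lipschitz continuous, and $j(y,y)=|y|^5$, we have $j(w,\xi)\ge|y|^5-C\,E$ on $(-1,1)$. Now $\int_{-1}^1|y|^5=1/3$, while
\[
\Big(\int_{-1}^1E\Big)^3\le\Big(\int_{-1}^1B^{-1/2}\Big)^2\int_{-1}^1B\,E^3\le C\,\Big(\int_{-1}^1\rho\,E^3+\|\rho-B\|_1\Big)\le C\,\big(\cD+\cD^{1/2}\big)\,.
\]
This proves the claim.
\end{proof}

\section{Proofs of Theorem~\ref{Main} and Corollary~\ref{Cor}}\label{SecProof}

On any bounded interval of $\tau\ge0$, the quantities $\cL_\theta$ and $\cD$ are bounded in terms of the data, by \eqref{Linf} and the bound on the third moment. It is thus enough to argue for large $\tau$.

\begin{proof}[Proof of Theorem~\ref{Main}]
We first take $\theta=1$. Propositions~\ref{EEP} and~\ref{Rem} and Lemma~\ref{G}\,(i) give
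\[
\cL_1'+\cL_1+c\,(\cD-\cF)\le C\,R^{-2}\,(1+\cD)+C\,R^{-\kappa}\,\cF\,.
\]
Since $\cF\le\cL_1$ and $\cF\le\cD$, for large $\tau$ and a smaller $c$ this implies
\[
\cL_1'+\tfrac12\,\cL_1+c\,\cD\le C\,e^{-2\tau}\,.
\]
After multiplying by $e^{\tau/2}$ and integrating, we obtain
\begin{equation}\label{Rough}
\cF\le C\,e^{-\tau/2}\quad\mbox{a.e.}\,,\qquad\int_0^\infty e^{\tau/2}\,\cD\,d\tau\le C\,.
\end{equation}
By H\"older's inequality, it follows that $\int_0^\infty\Lambda\,d\tau\le C$.

Next we take $\theta=2$. By \eqref{Rough} and Lemma~\ref{CK}, $\|\rho-B\|_1\le M$ for large $\tau$. The mass of $\rho$ outside $[-1,1]$ is then at most $M/2$, so that $y\,T\ge0$ for $|y|\ge1$. Lemma~\ref{G}\,(ii), Lemma~\ref{CK} and \eqref{Rough} yield
\[
-\int\rho\,G_2\le C\,\cF^{5/4}\le C\,e^{-\tau/8}\,\cL_2\,.
\]
By Propositions~\ref{EEP} and~\ref{Rem}, the function $U:=e^{2\tau}\,\cL_2$ satisfies
\[
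U'\le C\,\big(e^{-\tau/8}+e^{-\kappa\tau}\big)\,U+C\,\big(\Lambda+e^{-\kappa\tau}\big)\,.
\]
Both brackets are integrable, so $U$ is bounded by Gronwall's lemma. We have shown that
\begin{equation}\label{Sharp}
\cF\le C\,R^{-2}
\end{equation}
for a.e.\ $\tau$, and hence for all $\tau\ge0$ by weak lower semicontinuity. Lemma~\ref{CK} now gives $\|h-\cB\|_1=\|\rho-B\|_1\le C/R$, and $R$ is a constant multiple of $t^{2/(5+\alpha)}$.

Let us prove the optimality. As $\int|B'|=2$, we have $R\,\|\cB(t,\cdot-x_0)-\cB(t,\cdot)\|_1\to2\,|x_0|$ as $t\to\infty$. By the triangle inequality,
\[
\liminf_{t\to\infty}R\,\|h(t,\cdot-x_0)-\cB(t,\cdot)\|_1\ge2\,|x_0|-C\,,
\]
which is positive for large $|x_0|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The first two estimates are \eqref{Sharp} and Lemma~\ref{CK}, written in the original variables. The third one follows from \eqref{Rough}, because $d\tau$ is a constant multiple of $dt/t$.
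\end{proof}

\section{Concluding remarks}\label{SecEnd}

\noindent(i) \emph{The two frames.} Near equilibrium and for $y\neq0$, the quadratic part of $G_\theta$ is $|y|\,\big(2\,e^2-2\,\theta\,e\,\delta+\theta\,\delta^2\big)$, with $e=w-y$ and $\delta=T-y$. It is nonnegative exactly for $0\le\theta\le2$. For $\theta=2$ it vanishes when $w=T$, which is the case for a translated Barenblatt flow. This is the mode which limits the rate in Theorem~\ref{Main}.

\smallskip\noindent(ii) \emph{Dry regions.} The affine term $\Psi'(\sigma)\,s$ in $\psi$ gives the friction a good sign in very thin layers, wherever they are located. For this reason the support of the solution plays no role in the proof. We obtain no information on the position of the actual fronts.

\smallskip\noindent(iii) \emph{Higher dimensions.} The method relies on the large family of entropies of the one-dimensional system. It does not apply to the two-dimensional Saint-Venant equations, for which we have no result.

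\appendix
\section{Existence of entropy solutions}\label{App}

We use the units of Section~\ref{Frame} and the following facts from \cite{LPT,LPS}.
\begin{enumerate}
\item[(a)] If $\psi$ is convex, then $\eta^\psi$ is a convex function of $(h,h\,u)$.
\item[(b)] If $|u_0|+\sqrt{h_0}\le L$, the system without friction has a solution with $|u|+\sqrt h\le L$, which satisfies the entropy inequalities for all convex $\psi$, with the initial data included.
\item[(c)] Consider a bounded sequence $(h_n,u_n)$ for which $\partial_t\eta^\psi+\partial_xq^\psi$ is relatively compact in $\mathrm H^{-1}_{\rm loc}$ for any $\psi\in C^2(\R)$. Then $(h_n,h_n\,u_n)$ converges a.e.\ along a subsequence.
\end{enumerate}

\begin{proposition}
For any bounded $h_0\ge0$ and $u_0$ there is an entropy solution, and \eqref{EI} holds up to $t=0$ with initial data $(h_0,u_0)$.
\end{proposition}

\begin{proof}
On each interval $[i/n,(i+1)/n)$, let $(h_n,u_n)$ be given by (b). Call $(h_n^*,u_n^*)$ its weak final value, taken in the variables $(h,h\,u)$. For $t$ in this interval, let
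\[
\tilde u_n(t):=\frac{u_n^*}{1+(t-i/n)\,\lambda\,(h_n^*)^{-1-\alpha}\,|u_n^*|}\,,
\]
with $\tilde u_n=0$ where $h_n^*=0$. This solves $h_n^*\,\partial_t\tilde u_n=-\,\mathsf f_n$, where $\mathsf f_n:=\mathsf f(h_n^*,\tilde u_n)$. We restart at time $(i+1)/n$ from $h_n^*$ and the final value of $\tilde u_n$. As $|\tilde u_n|\le|u_n^*|$, the bound $|u_n|+\sqrt{h_n}\le L$ is preserved. By (a) and (b), for any convex $\psi$ and any test function $\varphi\ge0$,
\begin{multline}\label{Split}
\iint\big(\eta_n^\psi\,\varphi_t+q_n^\psi\,\varphi_x\big)\,dx\,dt+\int\eta^\psi(h_0,u_0)\,\varphi(0,x)\,dx\\
\ge\iint\mathsf f_n\,\big\langle\psi'(\tilde u_n+z\sqrt{h_n^*})\big\rangle\,\varphi\big(\tfrac{\lceil nt\rceil}n,x\big)\,dx\,dt\,.
\end{multline}

Let $\psi$ approach $|s|$ through even convex functions. The source is nonnegative, and its limit is $|\mathsf f_n|$ where $|\tilde u_n|\ge\sqrt{h_n^*}$. Elsewhere $|\mathsf f_n|\le\lambda\,(h_n^*)^{1-\alpha}$. Hence $\mathsf f_n$ is bounded in $\mathrm L^1_{\rm loc}$. It follows that $\partial_t\eta_n^\psi+\partial_xq_n^\psi$ is locally bounded in the space of measures, first for convex $\psi$, and then for any $\psi\in C^2$ by taking differences. It is also bounded in $\mathrm W^{-1,\infty}$. By Murat's lemma \cite{Mu} and (c), a subsequence of $(h_n,h_n\,u_n)$ converges a.e.\ to some $(h,h\,u)$. The continuity equation passes to the limit.

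On each time step, the equations show that $(h_n^*,h_n^*\,u_n^*)$ and $(h_n,h_n\,u_n)$ differ by $O(1/n)$ in $\mathrm W^{-1,\infty}$, so they have the same weak limit. The energy inequality shows that the localized energy of the first pair exceeds that of the second one by at most $O(1/n)$. As the energy is strictly convex, the first pair also converges strongly. Along a further subsequence, $h_n^*\to h$ a.e., and $\tilde u_n\to u$ a.e.\ on $\{h>0\}$.

If $\psi'(0)=0$, the lower bound in \eqref{Source} allows us to apply Fatou's lemma in \eqref{Split}, and shows that the contribution of $\{h=0\}$ is nonnegative. This gives \eqref{EI}. The choice $\psi(s)=s^2$ shows that $u\,\mathsf f$ is locally integrable.
\end{proof}

We do not know whether these solutions satisfy the momentum equation without a defect produced by the friction in vanishingly thin layers. This is why Theorem~\ref{Main} is stated in a class which does not require it.

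\end{document}
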